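\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Uniform Affine Tits Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite symmetric subset of $\SL(2,\Z)\ltimes\Z^2$ containing
$1$, such that $\langle S\rangle$ is not virtually solvable and fixes no
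point. Pham proved that a bounded power $S^N$ contains a basis of a free
group of rank two acting on the plane with abelian stabilizers. We give a
short elementary proof, with $N=56$. It rests on a maximum principle on a
finite graph and on the integrality of traces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kazhdan Constants and Free Subgroups}

Let $\pi$ be a unitary representation of a group $G$ generated by a finite
set $S$. The failure of $\pi$ to have almost invariant vectors is measured
by the \emph{Kazhdan constant}
\[
\kappa_G(S,\pi)=\inf_{\|f\|=1}\ \max_{g\in S}\|\pi(g)f-f\|.
\]
Lower bounds that do not depend on $S$ are delicate. Property $(T)$ does
not supply them: for $\SL(n,\Z)$ with $n\geq3$, no positive bound holds
for all $S$ and all $\pi$ without invariant vectors \cite{LY,Yao}.

For particular representations, such a bound can be obtained from a free
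subgroup generated by words of bounded length in $S$. Following work of
Eskin, Mozes and Oh on free semigroups \cite{EMO}, Breuillard and Gelander
\cite{BG} found such words in every finitely generated linear group that
is not virtually solvable. This settles the case of the regular
representation. To treat a permutation representation in the same way, one
must also control the point stabilizers of the free subgroup. Pham
\cite{Pham} did so for the action of $\SA(2,\Z)=\SL(2,\Z)\ltimes\Z^2$ on
the plane. Our purpose is to give a simpler proof of that theorem.

\subsection{Main Results}

An action is \emph{locally commutative} when all its point stabilizers are
abelian. For a free group this means that they are cyclic (we count the
trivial group as cyclic). We call two permutations of a set a
\emph{locally commutative pair} if they freely generate a free group of
rank two whose action is locally commutative. The following is
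\cite[Theorem~1.1]{Pham}, with an explicit exponent.

\begin{theorem}[Main Theorem]\label{main}
Let $S\subset\SA(2,\Z)$ be finite, with $1\in S=S^{-1}$. Suppose that
$\Gamma=\langle S\rangle$ is not virtually solvable and fixes no point of
$\Q^2$. Then $S^{56}$ contains a locally commutative pair for the action
on $\R^2$.
\end{theorem}

The applications in \cite{Pham} to paradoxical decompositions and to the
natural representation become explicit as well.

\begin{corollary}[Paradoxes and Kazhdan constants]\label{cor}
For $S$ and $\Gamma$ as in Theorem~\ref{main}, there are $u,v\in S^{56}$
such that each of the sets $X=\R^2$ and $X=\Z^2$ admits partitions
\begin{equation}\label{paradox}
X=A_1\sqcup A_2\sqcup A_3\sqcup A_4=A_1\sqcup uA_2=A_3\sqcup vA_4.
\end{equation}
The permutation representation $\pi$ of $\Gamma$ on $\ell^2(\Z^2)$
satisfies $\kappa_\Gamma(S,\pi)\geq1/112$.
\end{corollary}

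The first locally commutative pair of area-preserving affine maps of the
plane is due to Sat\^o \cite{Sato}. Breuillard, Green, Guralnick and Tao
\cite[Appendix~C]{BGGT} constructed such pairs by ping-pong, and Pham's
proof is a uniform version of their construction. We know of no other
proof of the uniform statement. Among later works, Orzechowski \cite{Orz}
applies Pham's theorem, and also carries out the ping-pong for special
pairs over non-Archimedean fields. Becker and Breuillard \cite{BB} prove
uniform spectral gaps for quasi-regular representations in the semisimple
setting. Their method does not produce free subgroups, and they leave
affine actions to a sequel.

\subsection{Outline of the Article}

We borrow two ideas. As in \cite{BG,Pham}, we start from a bounded power
$a$ of a hyperbolic element and a conjugate $b=hah^{-1}$, and use
integrality to separate their eigenlines. As in \cite[Appendix~C]{BGGT},
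we detect a non-abelian stabilizer by finding a point fixed by three
reduced words that end in three different letters.

In \cite{BGGT,Pham}, such a point is excluded by arranging that no three
of the four invariant lines of $a$ and $b$ are close to concurrent. Doing
this uniformly is a main difficulty in \cite{Pham}. Our observation is
that \emph{one} good triple of lines is enough, because for any given
triple of letters there is a subgroup of rank two whose Stallings graph
\cite{Sta} branches only along that triple. A good triple always exists,
since four affine functions on the plane are linearly dependent.

This removes the affine separation step \cite[Proposition~4.3]{Pham}, and
one inequality replaces the estimates on the ping-pong table in
\cite[\S3.2]{Pham}. That inequality needs no upper bound on the size of
$h$. We can therefore also dispense with the spectral radius lemmas of
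\cite[\S2]{Pham}, and with the reduction theory and the Zassenhaus lemma
behind them. Zariski closures and escape from subvarieties are not used.
The only facts assumed in the proof of Theorem~\ref{main} are elementary
algebra and the covering theory of graphs.

Section~\ref{sec:prelim} finds a short hyperbolic element and derives
Corollary~\ref{cor} from the theorem. Section~\ref{sec:max} gives the
criterion for local commutativity, and Section~\ref{sec:proof} verifies
its hypotheses.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Affine Transformations and Affine Functions}

We write $\theta(g)$ for the linear part of an affine transformation $g$,
and $\ud\ell$ for the linear part of an affine function
$\ell:\R^2\to\R$. Thus $\ell(y)-\ell(z)=\ud\ell(y-z)$. Inequalities
between functions are meant pointwise. The kernel of $\theta$ is abelian,
so a group of affine transformations is solvable whenever its image under
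$\theta$ is.

\subsection{Hyperbolic Elements}

Call $g\in\SA(2,\Z)$ \emph{hyperbolic} if $|\tr\theta(g)|>2$, that is, if
$|\tr\theta(g)|\geq3$. Then $\theta(g)$ has real eigenvalues
$\lambda,\lambda^{-1}$ with $|\lambda|>5/2$. They are irrational, since a
rational root of the characteristic polynomial would be $\pm1$. Hence the
two eigenlines of $\theta(g)$ are defined over the quadratic field
$\Q(\lambda)$ and are exchanged by Galois conjugation. Since
$1-\theta(g)$ is invertible over $\Q$, the map $g$ has a unique fixed
point $\varphi(g)$, and $\varphi(g)\in\Q^2$.

\begin{lemma}[A short hyperbolic element]\label{hyperbolic}
For $S$ as in Theorem~\ref{main}, some $g\in S^4$ is hyperbolic.
\end{lemma}

\begin{proof}
As $\theta(\Gamma)$ is not solvable, there is $A\in\theta(S)$ with
$A\neq\pm1$. We may assume that $|\tr A|\leq2$. In a suitable basis of
$\R^2$, the matrix $A$ is then either
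$\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or a
rotation through an angle $\omega$ with $\sin\omega\neq0$. For
$B=(b_{ij})\in\SL(2,\R)$ written in that basis, multiplying out shows that
$\tr(ABA^{-1}B^{-1})$ equals, respectively,
\[
2+b_{21}^2\qquad\text{or}\qquad
2+\big((b_{11}-b_{22})^2+(b_{12}+b_{21})^2\big)\sin^2\omega.
\]
This exceeds $2$ unless $B$ is upper triangular (in the first case) or a
rotation (in the second). In each case the exceptions form a solvable
group, which cannot contain $\theta(S)$. So the commutator of some two
elements of $S$ is hyperbolic.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

We follow the deduction in \cite{Pham}; nothing here is used later.
Dekker's theorem \cite[Theorem~5.5]{TW} states that a locally commutative
pair $u,v$ of permutations of any set $X$ gives partitions as in
\eqref{paradox}. With Theorem~\ref{main}, this proves the first assertion.

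Take $X=\Z^2$ and a unit vector $f\in\ell^2(X)$, and put
$m(A)=\sum_{x\in A}|f(x)|^2$. By \eqref{paradox},
\[
\big(m(uA_2)-m(A_2)\big)+\big(m(vA_4)-m(A_4)\big)=1.
\]
For $w\in\Gamma$ and $A\subset X$, the Cauchy--Schwarz inequality gives
\[
|m(wA)-m(A)|\leq\tfrac12\big\||\pi(w)f|^2-|f|^2\big\|_1
\leq\|\pi(w)f-f\|.
\]
So $u$ or $v$ moves $f$ by at least $1/2$, and some element of $S$ moves
it by at least $1/112$.\qed

\section{A Criterion for Local Commutativity}\label{sec:max}

Given two permutations $a,b$ of a set, we regard $a,a^{-1},b,b^{-1}$ as
four distinct \emph{letters}, each acting by the corresponding
permutation.

\subsection{An Abstract Branching Lemma}

The point of the next lemma is that the three letters in (ii) are known in
advance.

\begin{lemma}[Prescribed branching]\label{branching}
Let $s,t$ be permutations of a non-empty set $X$, and let
$\cA=\{s,s^{-1},t,t^{-1}\}$. Suppose that $t^{-1}s^2$ and $sts$ do not
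form a locally commutative pair. Then there is a finite set
$E\subset\cA\times X$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $(r,x)\in E$, then $(r^{-1},rx)\in E$, and $(r',rx)\in E$ for
some letter $r'\neq r^{-1}$;
\item for some $z\in X$, the set $E$ contains $(s,z)$, $(s^{-1},z)$ and
$(t,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the graph with vertices $0,1,2,3$ and the five labelled
edges
\[
0\xrightarrow{\ s\ }1\xrightarrow{\ s\ }2\xrightarrow{\ s\ }3,\qquad
1\xrightarrow{\ t\ }3,\qquad 2\xrightarrow{\ t\ }0.
\]
An edge traversed backwards carries the inverse label. The edges leaving
any one vertex have distinct labels, namely
\begin{equation}\label{labels}
s,t^{-1}\ \text{ at }0;\qquad s,s^{-1},t\ \text{ at }1\text{ and at }2;
\qquad s^{-1},t^{-1}\ \text{ at }3.
\end{equation}
The edges labelled $s$ form a spanning tree, so $F=\pi_1(\Theta,1)$ is
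free on the loops $1\to2\to3\to1$ and $1\to2\to0\to1$. We compose both
loops and labels from right to left. Reading labels then defines an action
of $F$ on $X$, in which these two loops act as $t^{-1}s^2$ and $sts$.

Some stabilizer $F_{x_0}$ is not cyclic. Otherwise the kernel of the
action, being a cyclic normal subgroup of a non-abelian free group, would
be trivial, and $t^{-1}s^2$, $sts$ would be a locally commutative pair.

Consider the covering of $\Theta$ with vertex set $\{0,1,2,3\}\times X$ in
which each edge $i\xrightarrow{r}j$ lifts to the edges
$(i,x)\xrightarrow{r}(j,rx)$. Its fundamental group at $(1,x_0)$ is
$F_{x_0}$. Hence a spanning tree of the component of $(1,x_0)$ omits at
least two edges. These two edges, with a finite subtree containing their
endpoints, form a finite graph with more edges than vertices. Deleting a
vertex of degree one together with its edge preserves this property. We
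thus reach a finite subgraph $K$ in which all degrees are at least two and
some degree is three.

Let $E$ be the set of pairs $(r,x)$ such that an edge of $K$ with label
$r$ leaves a vertex of the form $(i,x)$. Such an edge ends at a vertex
$(j,rx)$, from which one can leave in $K$ along the same edge or along
another one. The labels of these two differ, which gives (i). By
\eqref{labels}, a vertex $(i,z)$ of degree three gives (ii).
\end{proof}

\subsection{A Maximum Principle}

In our application, $\ell_r$ below will be an equation of the repelling
line of $r$. Note that the constant terms of these functions are subject
to no estimate.

\begin{proposition}[Maximum principle]\label{maximum}
Let $a,b$ be invertible affine transformations of $\R^2$, and let
$\cA=\{a,a^{-1},b,b^{-1}\}$. Let $C>0$ and $\mu>8C+3$. Suppose that
$(\ell_r)_{r\in\cA}$ are affine functions with no common zero, such that
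\begin{align}
|\ell_r(rx)|&=\mu\,|\ell_r(x)|
&&(r\in\cA,\ x\in\R^2),\label{expansion}\\
|\ud\ell_r|&\leq C\big(|\ud\ell_{r^{-1}}|+|\ud\ell_{r'}|\big)
&&(r,r'\in\cA,\ r'\neq r^{-1}).\label{separation}
\end{align}
Then there are $s,t\in\cA$ with $s\neq t^{\pm1}$ such that $t^{-1}s^2$ and
$sts$ form a locally commutative pair.
\end{proposition}

\begin{proof}
Affine functions on $\R^2$ form a space of dimension three, so there is a
non-trivial relation $\sum_{r\in\cA}c_r\ell_r=0$. Choose $t\in\cA$ with
$|c_{t^{-1}}|$ maximal, and choose any letter $s\neq t^{\pm1}$. Then
\begin{equation}\label{triple}
|\ell_{t^{-1}}|\leq|\ell_s|+|\ell_{s^{-1}}|+|\ell_t|.
\end{equation}
Suppose that the conclusion fails for these $s,t$. Take $E$ and $z$ from
Lemma~\ref{branching}, and put
\[
M=\max\{|\ell_r(x)|:(r,x)\in E\}.
\]
By (ii) and \eqref{triple}, all four functions have absolute value at most
$3M$ at $z$. As they have no common zero, $M>0$.

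Let $(r,x)\in E$ attain the maximum, and put $y=rx$. By (i), we have
$|\ell_{r^{-1}}(y)|\leq M$, and $|\ell_{r'}(y)|\leq M$ for some
$r'\neq r^{-1}$. Hence $|\ud\ell_{r^{-1}}(y-z)|$ and
$|\ud\ell_{r'}(y-z)|$ are at most $4M$. Now \eqref{expansion} and
\eqref{separation} give
\[
\mu M=|\ell_r(y)|\leq|\ell_r(z)|+|\ud\ell_r(y-z)|\leq(3+8C)M,
\]
a contradiction.
\end{proof}

\section{Proof of the Uniform Affine Tits Alternative}\label{sec:proof}

\subsection{Separation Properties}

We use the notion of general position from \cite[Definition~4.1]{Pham}.

\begin{definition}[General position]
Let $g\in\SA(2,\Z)$ be hyperbolic. An element $h\in\SA(2,\Z)$ is in
\emph{general position} with respect to $g$ if $h$ moves $\varphi(g)$ and
$\theta(h)$ sends no eigenline of $\theta(g)$ to an eigenline of
$\theta(g)$.
\end{definition}

\begin{lemma}\label{position}
For $S$ as in Theorem~\ref{main} and any hyperbolic $g\in\SA(2,\Z)$, some
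$h\in S^2$ is in general position with respect to $g$.
\end{lemma}

\begin{proof}
Let $\Gamma_1\leq\Gamma$ be the stabilizer of $\varphi(g)$, and let
$\Gamma_2\leq\Gamma$ consist of the elements whose linear part permutes
the two eigenlines of $\theta(g)$. Both subgroups are proper, because
$\varphi(g)\in\Q^2$ and $\Gamma_2$ is solvable. Pick
$h_i\in S\setminus\Gamma_i$ for $i=1,2$. One of $h_1,h_2,h_1h_2$ lies
outside $\Gamma_1\cup\Gamma_2$: if the first two do not, then
$h_1\in\Gamma_2$ and $h_2\in\Gamma_1$, so the third does. Call this
element $h$. If the rational matrix $\theta(h)$ sent one eigenline to an
eigenline, then by Galois conjugation it would do the same to the other,
and $h$ would lie in $\Gamma_2$.
\end{proof}

General position becomes quantitative through two classical trace
identities. The second of them is the one behind J\o rgensen's inequality
\cite{Jor}.

\begin{proposition}[Separation by traces]\label{traces}
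Let $g\in\SA(2,\Z)$ be hyperbolic, let $\lambda$ be the eigenvalue of
$\theta(g)$ with $|\lambda|>1$, and let $h\in\SA(2,\Z)$ be in general
position with respect to $g$. For $a=g^4$ and $b=hah^{-1}$, there are
affine functions $(\ell_r)_{r\in\cA}$ with no common zero that satisfy
\eqref{expansion} and \eqref{separation} with $\mu=\lambda^4$ and
$C=|\lambda|$.
\end{proposition}

\begin{proof}
Choose affine coordinates $\xi_1,\xi_2$ centred at $\varphi(g)$, with
$\xi_1\circ g=\lambda\xi_1$ and $\xi_2\circ g=\lambda^{-1}\xi_2$, and put
$\eta_i=\xi_i\circ h^{-1}$. The functions
\[
\ell_a=\xi_1,\qquad\ell_{a^{-1}}=\xi_2,\qquad
\ell_b=\eta_1,\qquad\ell_{b^{-1}}=\eta_2
\]
satisfy \eqref{expansion}, and they have no common zero because
$h\varphi(g)\neq\varphi(g)$. Both properties persist when the functions
are multiplied by non-zero constants. We shall rescale them to obtain
\eqref{separation}.

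In these coordinates, $\theta(g)$ has matrix
$D=\diag(\lambda,\lambda^{-1})$, and $\theta(h)^{-1}$ has a matrix
$P=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta
\end{smallmatrix}\right)$ with $\alpha\delta-\beta\gamma=1$. Thus
\begin{equation}\label{change}
\begin{aligned}
\ud\eta_1&=\alpha\,\ud\xi_1+\beta\,\ud\xi_2,&\qquad
\ud\xi_1&=\delta\,\ud\eta_1-\beta\,\ud\eta_2,\\
\ud\eta_2&=\gamma\,\ud\xi_1+\delta\,\ud\xi_2,&\qquad
\ud\xi_2&=-\gamma\,\ud\eta_1+\alpha\,\ud\eta_2.
\end{aligned}
\end{equation}
Put $\Delta=(\lambda-\lambda^{-1})^2$. The diagonal entries of $P^{-1}DP$
are $\lambda\alpha\delta-\lambda^{-1}\beta\gamma$ and
$\lambda^{-1}\alpha\delta-\lambda\beta\gamma$, so
\[
\tr(DP^{-1}DP)=2+\Delta\alpha\delta,\qquad
\tr(D^{-1}P^{-1}DP)=2-\Delta\beta\gamma.
\]
These are the traces of $\theta(g^{\pm1}hgh^{-1})$, and so they are
integers. By general position, no entry of $P$ vanishes. Therefore
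\[
|\alpha\delta|\geq\Delta^{-1}\qquad\text{and}\qquad
|\beta\gamma|\geq\Delta^{-1}.
\]

For $p,q>0$, replace $(\xi_1,\xi_2,\eta_1,\eta_2)$ by
$(\xi_1/p,\,p\xi_2,\,q\eta_1,\,\eta_2/q)$. Then \eqref{change} holds with
$(\alpha,\beta,\gamma,\delta)$ replaced by
$(pq\alpha,\,q\beta/p,\,p\gamma/q,\,\delta/(pq))$, and the products
$\alpha\delta$ and $\beta\gamma$ are unchanged. Since $pq$ and $q/p$ can
be chosen independently, we may arrange that $|\alpha|=|\delta|$ and
$|\beta|=|\gamma|$. Then
\begin{equation}\label{balanced}
\alpha^2\geq\Delta^{-1},\qquad\beta^2\geq\Delta^{-1},\qquad
|\alpha^2-\beta^2|\leq|\alpha\delta-\beta\gamma|=1.
\end{equation}

Inequality \eqref{separation} is trivial for $r'=r$. For
$r'\neq r^{\pm1}$, one of the four equations \eqref{change} reads
\[
\ud\ell_{r'}=c\,\ud\ell_r+c'\,\ud\ell_{r^{-1}},\qquad\text{where }
\{|c|,|c'|\}=\{|\alpha|,|\beta|\}.
\]
By \eqref{balanced}, we have $c^{-2}\leq\Delta$ and
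$(c'/c)^2\leq1+c^{-2}\leq1+\Delta$. As
$1+\Delta=\lambda^2-1+\lambda^{-2}<\lambda^2$, both $|1/c|$ and $|c'/c|$
are less than $|\lambda|$. Solving for $\ud\ell_r$ gives
\eqref{separation}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Lemmas~\ref{hyperbolic} and~\ref{position} provide a hyperbolic $g\in S^4$
and an $h\in S^2$ in general position with respect to it. Put
\[
a=g^4\in S^{16},\qquad b=hah^{-1}\in S^{20}.
\]
Since $|\lambda|>5/2$, we have $\lambda^4>15|\lambda|>8|\lambda|+3$. By
Proposition~\ref{traces}, the hypotheses of Proposition~\ref{maximum}
hold. We obtain a locally commutative pair $t^{-1}s^2$, $sts$, where one
of $s,t$ is $a^{\pm1}$ and the other is $b^{\pm1}$. Each of these two
elements has length at most $2\cdot20+16=56$ in $S$. As $1\in S$, both lie
in $S^{56}$.\qed

\begin{remark}
The integrality of the translation parts served only to ensure that
$\varphi(g)\in\Q^2$. The same proof therefore applies to
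$S\subset\SL(2,\Z)\ltimes\R^2$, with the same exponent, if one assumes
that $\Gamma$ fixes no point of $\R^2$.
\end{remark}

\end{document}
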